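\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title[Isomorphism classes of genus-$1$ broken Lefschetz fibrations]{Isomorphism classes of genus-$1$ simplified broken Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Hayano determined the $4$-manifolds which carry a genus-$1$ simplified broken Lefschetz fibration. We classify the fibrations themselves up to isomorphism, for any number of Lefschetz singularities. We first find all Hurwitz classes of factorizations of a parabolic element of $SL(2,\Z)$ into right-handed Dehn twists. For given product and length there is at most one class, apart from powers of factorizations associated with triangulated polygons. We then determine the effect of the gluing maps, and obtain the exact number of fibrations on every $4$-manifold. This gives the correct form of the list of fibrations conjectured by Hayano.
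\end{abstract}

\maketitle

\section{Introduction}

Broken Lefschetz fibrations, due to Auroux, Donaldson and Katzarkov \cite{ADK}, may have circles of indefinite folds in addition to Lefschetz singularities. The simplified ones \cite{Ba}, which we call SBLFs, have a single such circle. In this paper that circle is always assumed to be present.

By the work of Kas \cite{Kas} and Moishezon \cite{Mo}, a non-trivial relatively minimal genus-$1$ Lefschetz fibration over $S^2$ is determined up to isomorphism by its number of singular fibers. For genus-$1$ SBLFs, the known classifications concern total spaces. The total spaces of genus-$1$ SBLFs with $r$ Lefschetz singularities are exactly
\begin{equation}\label{list}
\begin{gathered}
\sharp k\CP\sharp(r-k)\CPb\quad(0\leq k<r),\qquad \sharp\tfrac{r}{2}S^2\times S^2\quad(r\text{ even}),\\
S^1\times S^3\sharp S\sharp r\CPb,\qquad L\sharp r\CPb,
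\end{gathered}
\end{equation}
where $S$ is an $S^2$-bundle over $S^2$ and $L$ is one of Pao's manifolds $L_n$, $L_n'$. Hayano proved this for $r\leq5$ in \cite{H1} and for all $r$ in \cite{H2}. Baykur and Kamada \cite{BK} obtained a classification up to blow-ups. The stronger half of \cite[Conjecture 5.3]{H1} concerns the fibrations themselves: it predicts that the families constructed in that paper contain all of them. Our purpose is to classify the fibrations.

We need some notation to state the results. Put
\[
X_1=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad X_2=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\]
A sequence of $r$ conjugates of $X_1$ in $SL(2,\Z)$ is \emph{admissible} if its product is $\pm X_1^m$ for some $m\in\Z$. These sequences are the Hurwitz systems of genus-$1$ SBLFs. The \emph{type} of such a sequence is the pair of integers
\[
(k,d),\qquad k=\frac{r-m}{6},\quad d=r-k,
\]
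and its \emph{monodromy group} is the subgroup of $PSL(2,\Z)$ generated by its entries. Two sequences are \emph{equivalent} if they are related by elementary transformations; simultaneous conjugation is not allowed.

Take a triangulation of a convex $s$-gon by diagonals, and let $a_i$ be the number of triangles at the $i$-th vertex, so that $a_{i+s}=a_i$ for $i\in\Z$. We allow $s=2$, in which case there is one edge and $a_i=0$. A \emph{pattern} of the triangulation is a set of integers
\[
\cN=\{n_i\mid i\in\Z\}\quad\text{with}\quad n_{i+1}-n_i=a_i+2.
\]
We put
\[
P(\cN)=(X_1^{n_1}X_2X_1^{-n_1},\ldots,X_1^{n_s}X_2X_1^{-n_s}).
\]
This sequence is admissible, and its equivalence class depends only on the set $\cN$. The sequence $T_s$ of \cite{H1} arises in this way from the \emph{fan}, in which all diagonals have a common vertex. Let $S_r$ consist of $r$ copies of $X_1$. Products and powers of sequences denote concatenation.

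\begin{mainA}
An admissible sequence of type $(k,d)$ is equivalent to exactly one of the following sequences.
\begin{itemize}
\item $S_d$, where $k=0$ and $d\geq0$.
\item $S_{d-1}T_{k+1}$, where $k\geq1$ and $d\geq2$.
\item $P(\cN)^d$, where $k,d\geq1$, $d$ divides $k$, and $\cN$ is a pattern of a triangulated $(k/d+1)$-gon.
\end{itemize}
Two admissible sequences are equivalent if and only if they have the same type and the same monodromy group.
\end{mainA}

Let $\kappa(s)$ be the number of triangulations of an $s$-gon up to rotation. Its values for $s=2,3,\ldots$ are $1,1,1,1,4,6,19,49,\ldots$; see \eqref{kappa}.

\begin{mainB}
Two genus-$1$ SBLFs are isomorphic if and only if their total spaces are diffeomorphic as oriented manifolds and their monodromy groups are conjugate in $PSL(2,\Z)$. For $k,d\geq1$, the number of isomorphism classes of genus-$1$ SBLFs on $\sharp k\CP\sharp d\CPb$ is
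\[
\begin{cases}
\kappa(k+1)&\text{if }d=1,\\
1+\kappa(k/d+1)&\text{if }d\geq2\text{ and }d\mid k,\\
1&\text{if }d\nmid k.
\end{cases}
\]
Every other closed oriented $4$-manifold carries at most one genus-$1$ SBLF up to isomorphism.
\end{mainB}

An explicit list of the fibrations, without repetitions, is given in Theorem \ref{full list}.

\begin{rem}
The sequences $P(\cN)$ are not new. Degtyarev \cite{De} constructed them from trivalent plane trees and distinguished them by their monodromy groups. The failure of the stronger half of Hayano's conjecture can already be read off from his examples. What Main Theorem A adds is completeness: these sequences and their powers are the only exceptions to uniqueness.
\end{rem}

Some other special cases were known. Baykur and Kamada \cite{BK} proved uniqueness for $m\geq0$, that is, for $d\geq5k$. Auroux \cite{Au} studied two inequivalent sequences of type $(2,2)$, and showed that they become equivalent when $X_1$ is added. For an arbitrary product, Orevkov \cite{Or} and Cadavid, V\'elez and Moreno \cite{CVM} gave algorithms which produce at least one representative of each class. Baykur and Hayano \cite{BH} reduced the isomorphism problem for SBLFs of genus at least $3$ to Hurwitz equivalence. Their reduction does not hold in genus $1$, where the gluing maps must also be considered.

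In Section \ref{prelim} we recall Hayano's normal form for Hurwitz systems, which is our starting point, and we analyze the gluing maps. In Section \ref{polygons} we relate triangulated polygons to certain bracketed sequences, called blocks. In Section \ref{examples} we discuss the sequences $P(\cN)$ and tell them apart. The main theorems are proved in the last two sections. Numbered statements of \cite{H1}, \cite{BK} and \cite{BH} are quoted from the arXiv versions.

\section{Preliminaries}\label{prelim}

\subsection{Broken Lefschetz fibrations}

Let $M$ be a closed connected oriented smooth $4$-manifold.

\begin{defn}
A smooth map $f:M\to S^2$ is a \emph{genus-$1$ SBLF} if the following hold.
\begin{enumerate}[(1)]
\item The critical set consists of a circle $Z$ and finitely many points, and $f$ is injective on it.
\item Near each point of $Z$, the map has the form $(t,x_1,x_2,x_3)\mapsto(t,x_1^2+x_2^2-x_3^2)$. Near each of the other critical points, the \emph{Lefschetz singularities}, it has the form $(z_1,z_2)\mapsto z_1z_2$ in oriented charts.
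\item The regular fibers are tori over one component of $S^2\setminus f(Z)$ and spheres over the other.
\item The Lefschetz singularities lie over the first component, and their vanishing cycles are essential.
\end{enumerate}
Two such maps $f,f'$ are \emph{isomorphic} if $f'\circ\Phi=\varphi\circ f$ for orientation preserving diffeomorphisms $\Phi$ and $\varphi$ of the total spaces and of $S^2$.
\end{defn}

The condition on vanishing cycles is the relative minimality assumed in \cite{H1} and \cite{BK}. An annulus around $f(Z)$ divides $M$ into a Lefschetz fibration over a disk (the \emph{higher side}), the preimage of the annulus (the \emph{round cobordism}), and $D^2\times S^2$ (the \emph{lower side}). The round cobordism is attached to the higher side as a $2$-handle along the vanishing cycle of the fold, with the fiber framing, followed by a $3$-handle \cite{Ba}. In particular $\chi(M)=r+2$ if there are $r$ Lefschetz singularities.

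\subsection{Monodromy representations}

Matrices act on $T^2=\R^2/\Z^2$ and on $H_1(T^2)=\Z^2$ from the right, and $E$ is the identity matrix. Then $X_1$ is the right-handed Dehn twist along $\gamma=(1,0)$, and $X_1^nX_2X_1^{-n}$ is the one along $(-n,1)$. We write $w(W)$ for the product of a sequence $W$. An \emph{elementary transformation} replaces two adjacent entries $(g,h)$ by $(h,h^{-1}gh)$ or by $(ghg^{-1},g)$. Equivalence of sequences is denoted by $\sim$.

Let $f$ be a genus-$1$ SBLF. Choose a reference fiber in the boundary of the higher side. Identify it with $T^2$, preserving orientation, so that the vanishing cycle of the fold has class $\pm\gamma$. A system of vanishing paths then gives a sequence of Dehn twists, which we call a \emph{Hurwitz system} of $f$. Its product preserves $\pm\gamma$, so it is admissible. The other Hurwitz systems of $f$ are precisely the sequences obtained from it by elementary transformations and simultaneous conjugation by powers of $X_1$. Isomorphic SBLFs have the same Hurwitz systems.

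We use the standard fact that two Lefschetz fibrations over $D^2$ with the same Hurwitz system are isomorphic, by an isomorphism which covers the identity of $\partial D^2$ and respects the identifications of the reference fibers (see \cite{Kas2} and \cite[Section 8.2]{GS}). We also use the following results.

\begin{thm}\label{normal form}
\leavevmode
\begin{enumerate}[\rm(1)]
\item {\rm(\cite[Theorem 3.11]{H1})} Elementary transformations and simultaneous conjugations in $SL(2,\Z)$ take any Hurwitz system of a genus-$1$ SBLF to an admissible sequence of the form
\[
(X_1,\ldots,X_1,X_1^{n_1}X_2X_1^{-n_1},\ldots,X_1^{n_s}X_2X_1^{-n_s}).
\]
\item {\rm(\cite{Mo}, \cite[Theorem 5]{BK})} A sequence of conjugates of $X_1$ with product $\pm E$ is equivalent to a power of $(X_1,X_2)$.
\end{enumerate}
\end{thm}

\subsection{Gluing maps of broken Lefschetz fibrations}\label{gluing}

For $A\in SL(2,\Z)$, let
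\[
Y_A=[0,1]\times T^2/(1,v)\sim(0,vA).
\]
Fix a smooth function $\rho$ on $[0,1]$ which is $0$ near $0$ and $1$ near $1$. For $c\in\Z^2$, define a bundle automorphism of $Y_A$ by
\[
\tau_c(t,v)=(t,v+\rho(t)c).
\]
We have $\tau_c\tau_{c'}=\tau_{c+c'}$, and the fiberwise isotopy class of $\tau_c$ does not depend on $\rho$. The identity component of $\mathrm{Diff}(T^2)$ deformation retracts onto the translations \cite{EE}. Hence a bundle automorphism of $Y_A$ which is the identity on the fiber over $0$ is fiberwise isotopic to some $\tau_c$. Fiberwise isotopies of gluing maps can be absorbed in a collar, so they do not affect isomorphism classes.

Now let $A=\pm X_1^m$. Consider
\[
h(z,b)=|z|^2-\cos2\pi b\quad\text{on }\mathbb{C}\times\R/\Z,\qquad G=h^{-1}([0,2]).
\]
The only critical point in $G$ is $(0,\frac12)$, which is non-degenerate and indefinite. The level $h^{-1}(0)$ is a sphere, and we identify $h^{-1}(2)$ with $T^2$ by $(\arg z/2\pi,b)$. The diffeomorphisms
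\[
(z,b)\mapsto(e^{2\pi ib}z,b),\qquad(z,b)\mapsto(\bar z,-b)
\]
commute, preserve $h$ and the orientation, and extend $X_1$ and $-E$. Thus $A$ acts on $G$. Its mapping torus $G_A$, with the map $(t,h)$ to $S^1\times[0,2]$, is a round cobordism between $Y_A$ and a sphere bundle. Fix a trivialization of the sphere bundle, taking the product one if $A=E$, and use it to form $R_A=G_A\cup(D^2\times S^2)$.

By \cite{Sm}, the sphere bundle has two oriented trivializations up to isotopy. The map
\begin{equation}\label{rotation}
(t,z,b)\mapsto(t,e^{2\pi i\rho(t)}z,b)
\end{equation}
extends $\tau_\gamma$ over $G_A$. It acts on the sphere bundle by the generator of $\pi_1(SO(3))$, so it interchanges the two trivializations.

For an admissible sequence $W$ with product $A$, fix a Lefschetz fibration $Q_W\to D^2$ with Hurwitz system $W$ and boundary $Y_A$. We build it from $D^2\times T^2$ and neighborhoods of nodal fibers of a Weierstrass family, using fiberwise linear gluing maps. Then the zero section and the fiberwise involution $-E$ of $Y_A$ extend over $Q_W$. For $c\in\Z^2$ we obtain a genus-$1$ SBLF
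\[
f_{W,c}:M(W,c)=Q_W\cup_{\tau_c}R_A\longrightarrow S^2
\]
with Hurwitz system $W$. In particular every admissible sequence is a Hurwitz system.

\begin{lem}\label{model}
If $W$ is a Hurwitz system of a genus-$1$ SBLF $f$, then $f$ is isomorphic to $f_{W,c}$ for some $c\in\Z^2$.
\end{lem}

\begin{proof}
Put $A=w(W)$. Write the base of the round cobordism as $S^1\times[0,2]$, with the fold over $S^1\times\{1\}$ and the torus bundle $Y$ over $S^1\times\{2\}$. We first identify the round cobordism with $G_A$, by the argument of \cite[Theorem 3.13]{Mi} with a parameter.

By the Morse lemma with a parameter (cf.\ \cite[Lemma 3.4]{BH}), a neighborhood of $Z$ is identified with a neighborhood of the zero section of $F\oplus F'$, where $F$ and $F'$ are Euclidean bundles over $S^1$ of ranks $2$ and $1$, in such a way that $f(t,u,v)=(t,1+|u|^2-|v|^2)$. Choose a vector field which is tangent to the slices $t=\text{const}$, gradient-like on each slice, and the Euclidean gradient near $Z$. The trajectories leaving $Z$ meet $Y$ in a surface $K$, which intersects each fiber in a vanishing cycle of the fold. The flow gives $K$ a fiberwise tubular neighborhood modelled on the fiber product of $F'$ with the unit circle bundle of $F$. Make the same choices for $G_A$, where we may take the surface to be $K_A=\{b=\frac12\}$.

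We may assume that $K$ meets the reference fiber in the circle $\{b=\frac12\}$. The monodromy of the pair $(Y,K)$ preserves this circle and is isotopic to $A$. Since the mapping class group of an annulus is generated by the Dehn twist, it is isotopic to $A$ through diffeomorphisms preserving the circle. So the identification of the reference fiber extends to a bundle isomorphism $\phi:(Y,K)\to(Y_A,K_A)$. As $\mathrm{Diff}(S^1)\simeq O(2)$ and tubular neighborhoods are unique up to isotopy, a fiberwise isotopy makes $\phi$ induced near $K$ by isometries of the bundles $F$ and $F'$.

These isometries identify neighborhoods of the two fold circles. Extend this identification and $\phi$ along trajectories, preserving levels. Every trajectory meets $Y$ or the neighborhood of $Z$, and the two extensions agree when it meets both. This gives an isomorphism of the round cobordism with $G_A$.

After composing with \eqref{rotation} if necessary, the isomorphism extends over the lower side. The higher side is isomorphic to $Q_W$. The two resulting identifications of $Y$ with $Y_A$ agree up to isotopy on the reference fiber, so they differ by some $\tau_c$ up to fiberwise isotopy.
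\end{proof}

Let $\Lambda(W)\subset\Z^2$ be the subgroup generated by the vanishing cycles of the entries of $W$. The idea of absorbing translations near a singular fiber, used in the next proof, goes back to Moishezon \cite{Mo}.

\begin{lem}\label{absorb}
If $c-c'\in\Lambda(W)+2\Z\gamma$, then $f_{W,c}$ and $f_{W,c'}$ are isomorphic.
\end{lem}

\begin{proof}
By \eqref{rotation}, $\tau_{2\gamma}$ extends to an automorphism of $R_A$. It remains to extend $\tau_c$ over $Q_W$ when $c$ is a vanishing cycle. Let $A'$ be the twist along $c$. Thicken the vanishing path to a disk $U\subset D^2$ which contains one critical value and meets $\partial D^2$ in an arc next to the base point. We may assume that $\tau_c$ is supported over the interior of this arc. The bundle over $\partial U$ can be identified with $Y_{A'}$ compatibly with the trivialization over the arc. Choose $e\in\Z^2$ with $(e+c)A'=e$. The maps
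\[
(t,v)\mapsto\bigl(t,v+u(e+\rho(t)c)\bigr),\qquad0\leq u\leq1,
\]
are well defined on $Y_{A'}$, and they form a fiberwise isotopy from the identity to $\tau_c$. Insert this isotopy over a collar of $\partial U$ in $U$, and use the identity elsewhere.
\end{proof}

\begin{lem}\label{invariants}
\leavevmode
\begin{enumerate}[\rm(1)]
\item $\pi_1(M(W,c))\cong\Z^2/(\Lambda(W)+\Z\gamma+\Z c)$.
\item Suppose that all vanishing cycles of $W$, if there are any, are congruent modulo $2$ to one vector $(n,1)$, and that $c\in\Lambda(W)+\Z\gamma+2\Z^2$. Then exactly one of $M(W,c)$ and $M(W,c+\gamma)$ is spin.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M^\circ=Q_W\cup_{\tau_c}G_A$. It consists of $D^2\times T^2$, $2$-handles along the vanishing cycles of $W$ with framing $-1$ relative to the fiber, a $2$-handle along $\gamma$ with framing $0$, and a $3$-handle. So $\pi_1(M^\circ)=\Z^2/(\Lambda(W)+\Z\gamma)$.

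The inclusion of $G_A$ in the mapping torus of $\mathbb{C}\times\R/\Z$ is an isomorphism on $\pi_1$. In that mapping torus, both the zero section of $Y_A$ and a section of the sphere bundle are homotopic to the circle $\{z=0,\ b=0\}$. Hence a section of $\partial M^\circ$ represents $\pm c$ in $\pi_1(M^\circ)$. This proves (1).

A spin structure on $T^2$, with quadratic form $q$ on $H_1(T^2;\Z/2)$, extends over a $2$-handle attached along a curve $v$ in a fiber exactly when $q(v)$ equals the relative framing modulo $2$. Choosing $q(\gamma)=0$ and $q(n,1)=1$, we see that $M^\circ$ is spin. All its spin structures agree on $\partial M^\circ\cong S^1\times S^2$, because $c$ vanishes in $H_1(M^\circ;\Z/2)$. This spin structure on the boundary extends over $D^2\times S^2$ for exactly one of the two trivializations. By \eqref{rotation}, the two trivializations give $M(W,c)$ and $M(W,c+\gamma)$.
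\end{proof}

\section{Polygon descriptions}\label{polygons}

A Dehn twist has trace $2$, so it is determined by its image in $\Gamma=PSL(2,\Z)$. From now on we regard our sequences as sequences in $\Gamma$. Let $x$ and $y_n$ be the images of $X_1$ and $X_1^nX_2X_1^{-n}$. Put $\delta=xy_0x$, the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then
\[
\Gamma=\br{x,\delta\mid\delta^2,(\delta x)^3},\qquad y_0=x^{-1}\delta x^{-1}=\delta x\delta.
\]
The abelianization of $\Gamma$ is $\Z/6$, generated by $x$. This shows that the type of an admissible sequence is a pair of integers.

For $p,q\in\Z$, put $\br{p,q}=x^p\delta x^{-q}$. We have
\begin{equation}\label{products}
\begin{gathered}
y_n=\br{n-1,n+1},\qquad\br{p,q}\br{q,q'}=x^{p-q'},\\
\br{p,q}\br{q+1,q'}=\br{p-1,q'+1}.
\end{gathered}
\end{equation}
For a sequence $U$, let $U[a]$ be obtained by replacing every entry $g$ by $x^agx^{-a}$. This fixes $x$ and replaces $y_n$ by $y_{n+a}$.

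\begin{lem}\label{moves}
\leavevmode
\begin{enumerate}[\rm(1)]
\item $(x)U\sim U[1](x)$.
\item If $w(V)=x^{-N}$, then $UV\sim V\,U[N]$.
\item If $w((y_n)V)=x^{-N}$, then $(y_n)V\sim V(y_{n+N})$.
\item If $w(V)=\br{p,q}$, then $(y_p)V\sim V(x)$ and $(x)V\sim V(y_q)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $(x,g)\sim(xgx^{-1},x)$ repeatedly. The other statements follow from $(g)V\sim V(w(V)^{-1}gw(V))$. In (3) we have $w(V)=y_n^{-1}x^{-N}$. In (4) we use that conjugation by $\delta$ interchanges $x$ and $y_0$.
\end{proof}

\begin{defn}
\emph{Shapes} are the strings of the three symbols $($, $\bullet$, $)$ defined recursively as follows. The string $\ell=(\bullet)$, of length three, is a shape. If $\alpha$ and $\beta$ are shapes, so is $(\alpha\beta)$.

Number the symbols of a shape by consecutive integers $p,p+1,\ldots,q$, and let $n_1<\cdots<n_j$ be the positions of the symbols $\bullet$. The sequence $(y_{n_1},\ldots,y_{n_j})$, together with the shape, is called a \emph{block} with \emph{ends} $(p,q)$.
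\end{defn}

For example, the shape $(\ell\ell)=((\bullet)(\bullet))$ gives the block $(y_2,y_5)$ with ends $(0,7)$. A single entry $y_n$ is a block with ends $(n-1,n+1)$. If $B_1$ and $B_2$ are blocks with ends $(p+1,u)$ and $(u+1,q-1)$, then $B_1B_2$ is a block with ends $(p,q)$, and every block with more than one entry arises in this way. By \eqref{products}, a block with ends $(p,q)$ has product $\br{p,q}$.

Let $\cN=\{n_i\}$ be a pattern of a triangulated $s$-gon with vertices $v_i=v_{i+s}$. Since $a_1+\cdots+a_s=3(s-2)$, we have
\[
n_{i+s}=n_i+N,\qquad N=5s-6.
\]
There are $a_i+1$ edges at $v_i$, where an edge means a side or a diagonal of the triangulation. List them in order from $v_iv_{i-1}$ to $v_iv_{i+1}$, and give them the \emph{labels}
\[
n_i+1,\ n_i+2,\ \ldots,\ n_{i+1}-1
\]
at $v_i$. Replacing $i$ by $i+s$ adds $N$ to the labels. Every integer outside $\cN$ occurs exactly once as a label.

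\begin{lem}\label{polygon blocks}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Let $i<j<i+s$, and let $v_iv_j$ be an edge with labels $p$ at $v_i$ and $q$ at $v_j$. Then $(y_{n_{i+1}},\ldots,y_{n_j})$ is a block with ends $(p,q)$.
\item The sequences $(y_{n_{i+1}},\ldots,y_{n_{i+s}})$, $i\in\Z$, have product $x^{-N}$ and are all equivalent. We denote any of them by $P(\cN)$.
\item For every integer $p\notin\cN$, we have $P(\cN)\sim BB'$ for blocks $B,B'$ with ends $(p,q)$ and $(q,p+N)$, for some $q$.
\item If $B,B'$ are blocks with ends $(p,q)$ and $(q,q')$, then $BB'=P(\cN)$ for some pattern $\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) by induction on $j-i$. If $j=i+1$, the labels are $n_j-1$ and $n_j+1$. Otherwise there is a triangle $v_iv_lv_j$ with $i<l<j$. Its two edges at each vertex have consecutive labels. So, for some $u$, the labels of
\begin{equation}\label{triangle}
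v_iv_j,\quad v_iv_l,\quad v_lv_j\qquad\text{are}\qquad(p,q),\quad(p+1,u),\quad(u+1,q-1).
\end{equation}
The blocks of $v_iv_l$ and $v_lv_j$ therefore combine to the required block.

Given $p\notin\cN$, take the edge $v_iv_j$, $i<j<i+s$, with label $p$ at $v_i$. Applying (1) to $v_iv_j$ and $v_jv_{i+s}$ gives $(y_{n_{i+1}},\ldots,y_{n_{i+s}})=BB'$ with ends as in (3). Every $i$ occurs in this way. The product is $x^{-N}$ by \eqref{products}, and Lemma \ref{moves}(3) shows that the sequences for $i$ and $i+1$ are equivalent. This proves (2) and (3).

The recursion in (1) is the usual bijection between triangulated polygons with a distinguished side and shapes. For (4), take the polygons corresponding to the shapes of $B$ and $B'$, and glue them along their distinguished sides. Translate a pattern of the resulting polygon so that the common edge has label $p$ at the initial vertex of the first polygon. The two blocks given by (1) then have the same shapes and left ends as $B$ and $B'$, so they are equal to $B$ and $B'$.
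\end{proof}

\section{Examples}\label{examples}

By Lemma \ref{polygon blocks}(2), a triangulated $s$-gon gives admissible sequences $P(\cN)$ of type $(s-1,1)$. The sequence $(x)$ has type $(0,1)$, and types add under concatenation. So all sequences in Main Theorem A have type $(k,d)$.

For $s\geq3$, the fan has $(a_1,\ldots,a_s)=(1,2,\ldots,2,1,s-2)$. The sequences of \cite{H1} are $T_2=(y_{-1},y_1)$ and
\[
T_s=(y_{-2s+3},y_{-2s+6},\ldots,y_{2s-6},y_{2s-3})\qquad(s\geq3),
\]
in which the $s-1$ successive differences are $3,4,\ldots,4,3$. Thus they come from patterns of the digon and of the fans.

The numbers $a_i$ form the quiddity sequence of Conway and Coxeter \cite{CC}. They determine the triangulation: if $s\geq3$, there is a vertex with $a_i=1$, and we can cut off its triangle and use induction. Hence the patterns of $s$-gons up to translation correspond bijectively to the triangulations up to rotation. A non-trivial rotation preserving a triangulation preserves its central edge or its central triangle, so it has order $2$ or $3$. Burnside's lemma gives the well-known formula
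\begin{equation}\label{kappa}
\kappa(s)=\frac1sC_{s-2}+\frac12C_{s/2-1}+\frac23C_{s/3-1},
\end{equation}
where $C_n=\frac1{n+1}\binom{2n}{n}$ and terms with non-integral index are omitted.

Let $H(\cN)\subset\Gamma$ be the monodromy group of $P(\cN)$. The next proposition is essentially due to Degtyarev \cite{De}, and the set $\Omega$ in the proof is his skeleton. We include a proof in our notation.

\begin{prop}\label{groups}
Let $\cN$ and $\cN'$ be patterns of triangulated $s$-gons.
\begin{enumerate}[\rm(1)]
\item We have $x\notin H(\cN)$. Moreover, $y_n\in H(\cN)$ if and only if $n\in\cN$.
\item $H(\cN)$ and $H(\cN')$ are conjugate in $\Gamma$ if and only if $\cN'$ is a translate of $\cN$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Omega=\Z/N\sqcup\{*_i\mid i\in\Z/s\}$. Let $x$ act on the right by adding $1$ on $\Z/N$ and fixing every $*_i$. Let $\delta$ interchange the two labels of each edge, and interchange $n_i$ with $*_i$. Then $\delta x$ has the cycles
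\[
n_i+1\mapsto n_i\mapsto *_i\mapsto n_i+1,\qquad p+1\mapsto u+1\mapsto q\mapsto p+1,
\]
one for each $i\in\Z/s$ and one for each triangle \eqref{triangle}. These $2s-2$ cycles cover the $6s-6$ elements of $\Omega$. So we have an action of $\Gamma$.

The fixed points of $x$ are the $*_i$, and $y_n=(x^n\delta)x(x^n\delta)^{-1}$. Therefore
\begin{equation}\label{fixed}
y_n\text{ fixes }\omega\in\Omega\iff\omega\in\Z/N\text{ and }\omega+n\in\cN.
\end{equation}
In particular $H(\cN)$ fixes $0$, while $x$ and the $y_n$ with $n\notin\cN$ do not. By Lemma \ref{polygon blocks}(2), $H(\cN)$ contains $y_n$ for every $n\in\cN$. This proves (1).

If $H(\cN')$ is conjugate to $H(\cN)$, it fixes a point $\omega$ of $\Omega$. By \eqref{fixed}, $\omega\in\Z/N$ and $\omega+\cN'\subset\cN$. Both sets consist of $s$ residue classes modulo $N$, so they are equal. Conversely, $H(\cN+a)=x^aH(\cN)x^{-a}$.
\end{proof}

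\begin{rem}
In \cite[Remark 5.2]{H1} it is left open whether
\[
\tilde T_6=(y_{-10},y_{-6},y_{-1},y_2,y_6,y_{11})
\]
is related to $T_6$ by elementary transformations and simultaneous conjugations. This sequence comes from the hexagon with $(a_i)=(2,3,1,2,3,1)$, which is not a fan. By Proposition \ref{groups}(2), the answer is negative.
\end{rem}

\section{Proof of Main Theorem A}

We call a sequence \emph{normal} if each entry is $x$ or some $y_n$. Its \emph{weight} is the number of entries different from $x$. We first cut a normal admissible sequence into copies of $(x)$ and sequences $P(\cN)$. We then show that two different patterns produce an entry $x$, and finally that a single entry $x$ makes all triangulations of a polygon equivalent.

\begin{lem}\label{to normal}
Every admissible sequence is equivalent to a normal sequence.
\end{lem}

\begin{proof}
Let the product be $\pm X_1^m$. For $m=0$, use Theorem \ref{normal form}(2). For $m\neq0$, the sequence is a Hurwitz system by Subsection \ref{gluing}, so Theorem \ref{normal form}(1) makes it equivalent to a simultaneous conjugate of a normal admissible sequence. The conjugating matrix preserves $\R\gamma$, since this is the only eigenline of either product. So it is $\pm X_1^a$ for some $a$, and conjugation by it preserves normal sequences.
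\end{proof}

\begin{lem}\label{decomposition}
A normal admissible sequence $W$ is equivalent to a sequence
\[
S_aP(\cN_1)\cdots P(\cN_b),\qquad a,b\geq0,
\]
whose weight is at most that of $W$.
\end{lem}

\begin{proof}
We use induction on the length, and assume that $W$ is non-empty. It suffices to find an equivalent normal sequence, of no greater weight, which contains $(x)$ or some $P(\cN)$ as a consecutive subsequence. Indeed, Lemma \ref{moves}(2) moves this subsequence to the front without changing the weight, and what follows it is normal and admissible.

We may thus assume that $x$ does not occur in $W$. Write $W=B_1\cdots B_t$ as a concatenation of blocks, with $t$ minimal. Let $(p_i,q_i)$ be the ends of $B_i$, and put $g_i=p_{i+1}-q_i$. By minimality, no $g_i$ equals $1$. We have
\[
w(W)=x^{p_1}\delta x^{g_1}\delta\cdots x^{g_{t-1}}\delta x^{-q_t}.
\]
Suppose that $|g_i|\geq2$ for all $i$, and let $\Gamma$ act on row vectors up to sign. The element $x^{p_1}\delta$ takes $(1,0)$ to $(0,-1)$, and $x^g\delta$ takes $(u,v)$ to $(v,-u-gv)$. If $|g|\geq2$, the latter operation preserves the inequality $|v|>|u|$. Powers of $x$ do not change the second coordinate. So $(1,0)w(W)$ has non-zero second coordinate, contrary to admissibility. Hence $g_i\in\{0,-1\}$ for some $i$.

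If $g_i=0$, then $B_iB_{i+1}$ is of the form $P(\cN)$ by Lemma \ref{polygon blocks}(4). Suppose that $g_i=-1$. If $B_i$ has more than one entry, its second half is a block with right end $q_i-1=p_{i+1}$, and Lemma \ref{polygon blocks}(4) applies to that block and $B_{i+1}$. Otherwise $B_i=(y_{p_{i+1}})$, and $B_iB_{i+1}\sim B_{i+1}(x)$ by Lemma \ref{moves}(4).
\end{proof}

\begin{lem}\label{merge}
Let $\cN$ and $\cN'$ be patterns, possibly of polygons of different sizes. If $\cN\neq\cN'$, then $P(\cN)P(\cN')$ is equivalent to a normal sequence which contains $x$, and hence has smaller weight.
\end{lem}

\begin{proof}
Suppose that $p\in\cN\setminus\cN'$. By Lemma \ref{polygon blocks}(2) and (3), we may assume that the first factor ends with $y_p$ and the second begins with a block $B$ with left end $p$. Then we use $(y_p)B\sim B(x)$.

Suppose that $p\in\cN'\setminus\cN$. Applying Lemma \ref{polygon blocks}(3) to $p-N$, we may assume that the first factor ends with a block $B$ with right end $p$. We may also assume that the second begins with $y_p$. Then we use $B(y_p)\sim(x)B$.
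\end{proof}

We next introduce a move on shapes. Let $B$ be a block, and let $t$ be the position of a parenthesis in its shape. This parenthesis opens or closes a unique sub-shape $\alpha$. Replace $\alpha$ by $(\ell\alpha)$ in the first case and by $(\alpha\ell)$ in the second. Let $B^t$ be the block which has the new shape and the same left end as $B$. We call this operation \emph{insertion at $t$}.

\begin{lem}\label{insertion}
If $t\equiv t'\pmod2$, then $(x)B^t\sim(x)B^{t'}$.
\end{lem}

\begin{proof}
Put $D_n=(y_n,y_{n+2})$. Then $w(D_n)=x^{-4}$, and $D_n\sim D_{n+2}$ by Lemma \ref{moves}(3). Write $B=UCV$, where $C$ is the block corresponding to $\alpha$.

If $t$ is the left end of $C$, then $B^t=U(y_{t+2})C[4]V[5]$. Parts (1), (4) and (2) of Lemma \ref{moves}, in this order, give
\begin{align*}
(x)B^t&\sim U[1]\,(y_{t+3})\,C[5]\,(x)\,V[5]\\
&\sim U[1]\,(y_{t+3},y_{t+5})\,C[5]\,V[5]\sim D_{t+3}\,B[5].
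\end{align*}
If $t$ is the right end of $C$, then $B^t=U\,C[1](y_{t+3})V[5]$, and in the same way
\begin{align*}
(x)B^t&\sim U[1]\,(x)\,C[1]\,(y_{t+3})\,V[5]\\
&\sim U[1]\,C[1]\,(y_{t+1},y_{t+3})\,V[5]\sim D_{t+1}\,B[5].
\end{align*}
In both cases $(x)B^t\sim D_{t+1}B[5]$, and the class of the latter depends only on $B$ and the parity of $t$.
\end{proof}

\begin{lem}\label{shapes}
Let $B$ and $B'$ be blocks with $j$ entries and with the same left end. If $j\neq3$, then $(x)B\sim(x)B'$.
\end{lem}

\begin{proof}
For two shapes, write $\alpha\approx\alpha'$ if the conclusion holds for blocks of these shapes with a common left end. Conjugation by $x$ shows that the value of the left end is irrelevant. By Lemma \ref{moves}(1), $\alpha\approx\alpha'$ implies $(\ell\alpha)\approx(\ell\alpha')$. It clearly implies $(\alpha\ell)\approx(\alpha'\ell)$ as well. Below, positions are counted from $0$.

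For $j\leq2$ there is only one shape. For $j=4$, Lemma \ref{insertion} gives the following relations, which connect all five shapes.
\[
\begin{array}{c|c|c}
\text{shape}&t,\ t'&\text{relation}\\ \hline
((\ell\ell)\ell)&12,\ 0&(((\ell\ell)\ell)\ell)\approx(\ell((\ell\ell)\ell))\\
(\ell(\ell\ell))&11,\ 1&(\ell((\ell\ell)\ell))\approx((\ell\ell)(\ell\ell))\\
((\ell\ell)\ell)&9,\ 1&((\ell\ell)(\ell\ell))\approx((\ell(\ell\ell))\ell)\\
(\ell(\ell\ell))&12,\ 0&((\ell(\ell\ell))\ell)\approx(\ell(\ell(\ell\ell)))
\end{array}
\]

Let $j\geq5$. By induction, the shapes of the form $(\ell\alpha)$ lie in one class, and so do those of the form $(\alpha\ell)$. Take a shape $((\alpha_1\alpha_2)\ell)$ with $j-1$ entries. Insertion at $0$ gives a shape of the first form, and insertion at $2$ gives one of the second form. So the two classes coincide.

It remains to consider $(\alpha\beta)$, where both $\alpha$ and $\beta$ have at least two entries. Let $\alpha'$ be obtained from $\alpha$ by replacing one occurrence of $(\ell\ell)$ by $\ell$. Then $(\alpha\beta)$ arises from $(\alpha'\beta)$ by insertion at some $t$. The first two symbols of $\beta$ in $(\alpha'\beta)$ are opening parentheses, and the position of one of them has the parity of $t$. Insertion there shows that $(\alpha\beta)\approx(\alpha'\beta')$, where $\beta'$ has one more entry than $\beta$. Repeating this, we reach a shape whose first half is $\ell$.
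\end{proof}

\begin{lem}\label{one x}
If $\cN$ and $\cN'$ are patterns of triangulated $s$-gons, then $(x)P(\cN)\sim(x)P(\cN')$.
\end{lem}

\begin{proof}
By Lemma \ref{moves}(1) and (2),
\[
(x)P(\cN)\sim P(\cN+1)(x)\sim(x)P(\cN+1).
\]
So we may translate the patterns freely. This settles the case $s=4$, because a square has only one triangulation up to rotation.

For $s\neq4$, translate so that both patterns contain $0$. Lemma \ref{polygon blocks}(1), applied to the edge $v_0v_{s-1}$ with $n_0=0$, gives $P(\cN)\sim(y_0)B$, where $B$ is a block with $s-1$ entries and left end $1$. Thus $(x)P(\cN)\sim(y_1)(x)B$. The same holds for $\cN'$, and Lemma \ref{shapes} applies.
\end{proof}

\begin{proof}[Proof of Main Theorem A]
Let $W$ be admissible. Among the normal sequences equivalent to $W$, which exist by Lemma \ref{to normal}, choose one of least weight. By Lemma \ref{decomposition} we may take it to be $S_aP(\cN_1)\cdots P(\cN_b)$. By Lemma \ref{merge}, the sets $\cN_i$ are all equal. The polygons then have a common size $s$, because the density $s/(5s-6)$ of a pattern determines $s$.

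If $a\geq1$ and $b\geq2$, Lemma \ref{one x} allows us to replace $\cN_1$ by $\cN_1+1$. This differs from $\cN_2$, since a pattern contains no two consecutive integers. Lemma \ref{merge} then lowers the weight, a contradiction.

Three cases remain. If $b=0$, then $W\sim S_a$. If $a\geq1$ and $b=1$, then $W\sim S_aT_s$ by Lemma \ref{one x}. If $a=0$ and $b\geq1$, then $W\sim P(\cN_1)^b$. The types are $(0,a)$, $(s-1,a+1)$ and $(b(s-1),b)$, respectively. So $W$ is equivalent to a sequence in the list.

The type and the monodromy group are invariant under equivalence. For $k=0$ the list contains one sequence of each type. For $k\geq1$ and $d\geq2$, the monodromy group of $S_{d-1}T_{k+1}$ is $\Gamma$, since it contains $x$ and some $y_n$. That of $P(\cN)^d$ is $H(\cN)$, which is proper and determines $\cN$ by Proposition \ref{groups}(1). Hence the two invariants distinguish all sequences in the list.
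\end{proof}

\section{Proof of Main Theorem B}

We first combine Main Theorem A with the results of Subsection \ref{gluing}.

\begin{thm}\label{full list}
Every genus-$1$ SBLF is isomorphic to $f_{W,c}$ for exactly one of the following pairs $(W,c)$.
\begin{enumerate}[\rm(1)]
\item $W=\emptyset$, and either $c=(0,n)$ with $n\geq0$, or $c=(1,n)$ with $n\geq0$ even.
\item $W=S_d$ with $d\geq1$, and $c=(0,n)$ with $n\geq0$.
\item $W=S_{d-1}T_{k+1}$ with $k\geq1$ and $d\geq2$, and $c=0$.
\item $W=P(\cN)^d$ with $d\geq1$, and $c=0$. Here one pattern $\cN$ is chosen for each rotation class of triangulated $s$-gons, $s\geq3$.
\item $W=T_2^{\,d}$ with $d\geq1$, and $c=0$ or $c=\gamma$.
\end{enumerate}
The total space has fundamental group $\Z/n\Z$ in {\rm(1)} and {\rm(2)}, and is simply connected otherwise. Of the two total spaces in {\rm(1)} with a given even $n$, exactly one is spin. The same holds in {\rm(5)} for a given $d$.
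\end{thm}

\begin{proof}
Conjugation by $x$ translates patterns. So, by Main Theorem A and Proposition \ref{groups}, exactly one of the listed sequences $W$ is a Hurwitz system of a given SBLF. By Lemmas \ref{model} and \ref{absorb}, the SBLF is isomorphic to some $f_{W,c}$, and only the class of $c$ in
\[
J=\Z^2/(\Lambda(W)+2\Z\gamma)
\]
matters.

In (3), (4) and (5), $\Lambda(W)$ contains a vector with second coordinate $1$, so $J$ is generated by $\gamma$. In (3) we have $\gamma\in\Lambda(W)$. In (4) some $a_i$ equals $1$, so $n_{i+1}-n_i=3$ and $3\gamma\in\Lambda(W)$. Thus $J=0$ in both cases. In (5), $J=\{0,\gamma\}$.

In (2), $J=\Z^2/\Z\gamma$. The involution $-E$ acts on $Q_W$ and on $G_A$, and conjugates $\tau_c$ to $\tau_{-c}$. Hence $f_{W,c}$ is isomorphic to $f_{W,-c}$ or to $f_{W,-c+\gamma}$, according to the action on the trivializations of the sphere bundle. In either case we can arrange that $c=(0,n)$ with $n\geq0$.

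In (1), $J=\Z/2\oplus\Z$. Both $-E$ and $X_1$ act on $Q_\emptyset=D^2\times T^2$ and on $R_E$, by maps which do not depend on $t$. So we may replace $c=(e,n)$ by $(-e,-n)$ or by $(e+n,n)$. This leaves the values in the list.

The statements on fundamental groups and spin structures follow from Lemma \ref{invariants}. They show that, for each $W$, the listed values of $c$ give different total spaces.
\end{proof}

To identify the total spaces, we use the following known results.

\begin{thm}\label{total spaces}
Let $f:M\to S^2$ be a genus-$1$ SBLF with $r$ Lefschetz singularities and with Hurwitz system $W$.
\begin{enumerate}[\rm(1)]
\item {\rm(\cite{H2})} $M$ is diffeomorphic to one of the manifolds \eqref{list}.
\item {\rm(\cite[Theorems 4.2 and 4.4]{H1})} The signature of $M$ is $-r$ if $W=S_r$, and $r-2$ if $W=T_r$.
\item {\rm(\cite[Theorem 4.6(1)]{H1})} If $W=S_1W'$, then $M$ is diffeomorphic to $M'\sharp\CPb$, where $M'$ carries a genus-$1$ SBLF with Hurwitz system $W'$.
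\end{enumerate}
\end{thm}

\begin{proof}[Proof of Main Theorem B]
Let $W$ have type $(k,d)$. We claim that the signature of $M(W,c)$ is $k-d$. By Novikov additivity, it does not depend on $c$. For $k=0$ the claim is in Theorem \ref{total spaces}(2). For $k\geq1$, Main Theorem A gives $S_1W\sim S_dT_{k+1}$, because the monodromy group of $S_1W$ contains $x$. By Theorem \ref{total spaces}(2) and (3), the signature for this sequence is $k-1-d$, and the signature for $W$ is larger by one. This proves the claim.

Since the Euler characteristic is $k+d+2$, a simply connected total space satisfies
\[
(b_2^+,b_2^-)=(k,d).
\]

We now go through Theorem \ref{full list}. The total spaces in (1) and (2) are distinguished from each other by the Euler characteristic, the fundamental group and the existence of a spin structure. Those which are simply connected have $b_2^+=0$. So none of them occurs in (3), (4) or (5).

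By Theorem \ref{total spaces}(1), a total space in (3), (4) or (5) is $\sharp k\CP\sharp d\CPb$, unless it is spin. In the spin case $k=d$ and the total space is $\sharp dS^2\times S^2$. This does not happen in (3), where the total space is a blow-up, or in (4), where $k=d(s-1)>d$. It happens for exactly one of the two fibrations in (5). Hence $\sharp dS^2\times S^2$ carries exactly one fibration.

The fibrations on $\sharp k\CP\sharp d\CPb$, with $k,d\geq1$, are therefore the following. If $d\geq2$, there is one with monodromy group $\Gamma$. If $d\mid k$, there is one with monodromy group $H(\cN)$ for each rotation class of triangulated $(k/d+1)$-gons. There are no others, and this gives the stated numbers. By Proposition \ref{groups}, these monodromy groups are pairwise non-conjugate, which proves the criterion for isomorphism.
\end{proof}

\begin{rem}
The families in \cite[Section 4]{H1} have Hurwitz systems $S_aT_{s_1}\cdots T_{s_b}$. Suppose that such a sequence is equivalent to $P(\cN)^d$. By Lemma \ref{merge} and Proposition \ref{groups}(1), we have $a=0$ and every factor has pattern $\cN$, so $\cN$ comes from a fan or the digon. Thus the fibrations missing from these families are exactly those in Theorem \ref{full list}(4) whose triangulation is not a fan. They occur if and only if $d\mid k$ and $k\geq5d$. The first ones are three of the four fibrations on $\sharp5\CP\sharp\CPb$, which have six Lefschetz singularities. So the bound $r\leq5$ in \cite{H1} is sharp for the completeness of those families. On the other hand, the relation $S_1W\sim S_dT_{k+1}$ shows that one blow-up, of the kind in Theorem \ref{total spaces}(3), takes each missing fibration into the families.
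\end{rem}

\end{document}
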